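\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\A{\mathcal A}\def\B{\mathcal B}\def\D{\mathcal D}\def\F{\mathcal F}
\def\G{\mathcal G}\def\T{\mathcal T}\def\U{\mathcal U}\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\VV{\mathbb V}\def\Z{\mathbb Z}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cf}{cf}\DeclareMathOperator{\otp}{otp}
\def\Mod#1{\mathrm{Mod}\text{-}#1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
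\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coresolving preenvelopes in Abelian categories]{Coresolving preenvelopes\\ in general Abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a special preenveloping subcategory of an Abelian category $\A$, closed under extensions, direct summands and coproducts. Parra, Saor\'{\i}n and Virili proved that $\T=\Ker(\Ext^1_\A(V,-))$ for a single object $V$ if $\A$ has an epi-generator and $\T$ is closed under quotients. We show that closure under cokernels of monomorphisms is enough in two situations. In the first, $\A$ has an epi-generator and finite $\T$-coresolution dimension; their result is the case of dimension one. In the second, $\A$ is a locally $\aleph_n$-noetherian Grothendieck category and the dimension is arbitrary.

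We then show that, for the class of all Grothendieck categories, the same statement is independent of ZFC, relative to a proper class of extendible cardinals. If closure under cokernels of monomorphisms is dropped as well, the statement is false, even for modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Special preenvelopes go back to the cotorsion pairs of Salce \cite{Sal} and to the approximation theory of Auslander, Buchweitz and Reiten \cite{AB,AuR}. Their main source is a theorem of Eklof and Trlifaj \cite{ET}: for every module $V$, the class $V^{\perp_1}:=\Ker(\Ext^1(V,-))$ is special preenveloping. Tilting theory provides partial converses for classes closed under coproducts. They were obtained for torsion classes of modules in \cite{ATT} and for higher projective dimension in \cite{AC}. Categorical versions appear in \cite{PStilt}, in the presence of an injective cogenerator, and in the relative theory of \cite{AM}.

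\smallskip
When no bound on projective dimensions is available, other hypotheses have been used. A cotorsion pair of modules is generated by countably presented modules if its right class is closed under direct limits \cite{SS08,Sar}. Over right noetherian rings, the case of bounded injective dimension is treated in \cite{AST}. By contrast, for weight structures on well generated triangulated categories, closure under coproducts already suffices for generation by a set \cite{Bon}.

\smallskip
For general Abelian categories, the converse is the last part of the main theorem of Parra, Saor\'{\i}n and Virili \cite[Thm.\,4.14 and Coro.\,4.16]{PSV}. If $\A$ has an epi-generator and $\T$ is special preenveloping and closed under extensions, coproducts \emph{and quotients}, then $\T=V^{\perp_1}$ for an $\Ext^1$-universal object $V\in\T$. Closure under quotients forces the objects of ${}^{\perp_1}\T$ to have projective dimension at most one. We investigate how much of this hypothesis is needed. Let $\T$ be special preenveloping and closed under extensions, direct summands and coproducts, and suppose, in the first three items, that it is closed under cokernels of monomorphisms.
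\begin{itemize}
\item If $\A$ has an epi-generator and every object has a $\T$-coresolution of length $n$, then $\T=U^{\perp_1}=V^{\perp_{>0}}$ for objects $U\in\A$ and $V\in\T$ (Theorem~\ref{thm.finite}). As in \cite{PSV}, no projectives, injectives or exact coproducts are required. The case $n=1$ is the result just quoted.
\item If $\A$ is a locally $\aleph_n$-noetherian Grothendieck category, then $\T=V^{\perp_1}$, with no assumption on dimensions (Theorem~\ref{thm.groth}). This covers modules over all right noetherian rings and all rings of cardinality less than $\aleph_\omega$. Over these rings, a hereditary cotorsion pair whose right class is closed under direct sums is automatically complete and of countable type (Corollary~\ref{cor.modules}).
\item In the constructible universe without inaccessible cardinals, $\T=V^{\perp_1}$ in every Grothendieck category. Given a proper class of extendible cardinals, this fails over a von Neumann regular ring (Theorem~\ref{thm.limits}).
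\item Without closure under cokernels of monomorphisms there is a counterexample in a module category, and no additional axiom is needed (Theorem~\ref{thm.limits}).
\end{itemize}
The existence of cotorsion pairs that are not generated by a set is discussed in \cite{Cox,CPT}. What matters here is that our examples are complete and have a right class closed under coproducts. We do not determine whether $\aleph_\omega$ is the exact bound provable in ZFC.

\medskip
Section~\ref{sec.basic} collects the terminology and the results that we quote. Section~\ref{sec.finite} deals with finite coresolution dimension in arbitrary Abelian categories. In Section~\ref{sec.groth} we pass from coproducts to direct limits in Grothendieck categories, and we also derive the version for semi-special preenvelopes. Section~\ref{sec.counter} contains the two counterexamples.

\section{Basic definitions and known results}\label{sec.basic}

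The letter $\A$ stands for an Abelian category. Subcategories are full and closed under isomorphisms, and closure under coproducts refers to the coproducts that exist in $\A$. Statements about classes are read in G\"odel--Bernays set theory with global choice, a conservative extension of ZFC. For a class $\X$ of objects, we write, using Yoneda's $\Ext$,
\[
\X^{\perp_1}:=\Ker\Ext^1_\A(\X,-),\qquad {}^{\perp_1}\X:=\Ker\Ext^1_\A(-,\X),\qquad
\X^{\perp_{>0}}:=\bigcap_{i>0}\Ker\Ext^i_\A(\X,-).
\]
An object $G$ is an {\bf epi-generator} if each object is a quotient of some existing coproduct $G^{(I)}$. A subcategory $\T$ is {\bf cogenerating} if each object embeds in an object of $\T$. It is {\bf coresolving} if it is cogenerating and closed under extensions, direct summands and cokernels of monomorphisms. A {\bf special $\T$-preenvelope} of $A$ is an exact sequence
\[
0\to A\to T\to X\to 0\qquad\text{with $T\in\T$ and $X\in{}^{\perp_1}\T$,}
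\]
and $\T$ is {\bf special preenveloping} if every object has one.

\subsection{Quoted results}
We use two facts from \cite[Lem.\,1.5 and 2.3]{PSV}.
\begin{enumerate}[\rm (A1)]
\item The map $\Ext^1_\A(\coprod X_i,B)\to\prod\Ext^1_\A(X_i,B)$ is injective whenever the coproduct exists.
\item If $G$ is an epi-generator and $G^{(I)}$ exists, then $A^{(I)}$ exists for all $A\in\A$.
\end{enumerate}
In a Grothendieck category with a set of generators $\G$, the following hold.
\begin{enumerate}[\rm (G1)]
\item (Eklof's lemma.) If $X$ is the union of a continuous well-ordered chain, starting at $0$, with factors in ${}^{\perp_1}B$, then $X\in{}^{\perp_1}B$ \cite{ET}, \cite[\S2]{SS11}.
\item For each object $V$, the class $V^{\perp_1}$ is special preenveloping \cite{ET}, \cite[\S2]{SS11}.
\item (Baer's criterion.) An object $E$ is injective if every morphism $K\to E$, with $K\subseteq G\in\G$, extends to $G$ \cite[\S V.2]{Ste}.
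\item A subcategory closed under colimits of well-ordered systems is closed under direct limits \cite[Coro.\,1.7]{AdR}.
\end{enumerate}

\subsection{Coresolving subcategories}
The next two lemmas are standard when there are enough injectives (see \cite{AuR}). We check that this assumption is not needed.

\begin{lemma}\label{lem.hered}
Let $\T$ be coresolving and $\X:={}^{\perp_1}\T$. Then $\Ext^i_\A(\X,\T)=0$ for all $i>0$. In particular, $\X$ is closed under kernels of epimorphisms.
\end{lemma}
\begin{proof}
Let $i\geq2$ and take an element of $\Ext^i_\A(X,T)$, with $X\in\X$ and $T\in\T$. Represent it by an exact sequence starting with $0\to T\to A$, and embed $A$ in some $T'\in\T$. The element vanishes in $\Ext^i_\A(X,T')$, so it comes from $\Ext^{i-1}_\A(X,T'/T)$. This group is zero by induction, because $T'/T\in\T$.
\end{proof}

\begin{lemma}\label{lem.horse}
Let $\T$ be coresolving and $0\to A\to B\to C\to0$ exact. Let $A\subseteq T_A$ and $C\subseteq T_C$, with $T_A,T_C\in\T$ and $T_C/C\in{}^{\perp_1}\T$. Then the given sequence embeds in an exact sequence $0\to T_A\to T_B\to T_C\to0$. In particular, $T_B\in\T$ and $0\to T_A/A\to T_B/B\to T_C/C\to0$ is exact.
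\end{lemma}
\begin{proof}
Pushing out along $A\to T_A$ gives an element of $\Ext^1_\A(C,T_A)$. It lifts to $\Ext^1_\A(T_C,T_A)$, since $\Ext^2_\A(T_C/C,T_A)=0$ by Lemma~\ref{lem.hered}. A representative of the lift receives a morphism from the given sequence, with the two inclusions as outer components. Now apply the Snake Lemma.
\end{proof}

\section{Preenveloping classes of finite coresolution dimension}\label{sec.finite}

We build all special preenvelopes from those of an epi-generator and its cosyzygies. The induction is in the spirit of \cite{AB}, and it uses no precovers.

\begin{proposition}\label{prop.build}
Let $G$ be an epi-generator of $\A$, let $\T$ be coresolving and closed under coproducts, and put $\X:={}^{\perp_1}\T$. Suppose that $\T=\X^{\perp_{>0}}$, that $\pd_\A X\leq n$ for all $X\in\X$, where $n\geq1$, and that there is an exact sequence
\begin{equation}\label{eq.cores}
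0\to G\to T\to V^1\to\dots\to V^n\to0
\end{equation}
with $T\in\T$ and $V^i\in\T\cap\X$. Let $X^i$ be the image of the morphism ending in $V^i$. Let $\Y$ be the closure under extensions of the class of objects $(X^i)^{(I)}$, for the sets $I$ such that $G^{(I)}$ exists. Then:
\begin{enumerate}[\rm (1)]
\item every object has a special $\T$-preenvelope with cokernel in $\Y$;
\item $\T=(X^1\oplus\dots\oplus X^n)^{\perp_1}=(V^1\oplus\dots\oplus V^n)^{\perp_{>0}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1). Put $X^{n+1}:=0$. Descending induction and Lemma~\ref{lem.hered} give $X^i\in\X$, so $\Y\subseteq\X$ by (A1). Hence
\[
0\to G\to T\to X^1\to0\qquad\text{and}\qquad 0\to X^i\to V^i\to X^{i+1}\to0
\]
are special preenvelopes. If $G^{(I)}$ exists, their $I$-fold coproducts exist by (A2), and they are again special preenvelopes. Only injectivity needs an argument. If $A\to T_A$ is one of these preenvelopes, then every morphism from $A^{(I)}$ to an object of $\T$ factors through $A^{(I)}\to T_A^{(I)}$, and one such morphism is a monomorphism.

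For $m\geq0$, let $\T_m$ consist of the objects $N$ with $\Ext^i_\A(\X,N)=0$ for all $i>m$. Let $\D_m$ consist of the objects $A$ that fit in an exact sequence $0\to A\to N\to Y\to0$ with $N\in\T_m$ and $Y\in\Y$. We have $\T_0=\T$ and $\D_n=\T_n=\A$. The class $\D_0$ contains the objects $G^{(I)}$ and $(X^i)^{(I)}$, and it is closed under extensions by Lemma~\ref{lem.horse}. Thus $\Y\subseteq\D_0$.

Suppose that $\D_m=\A$, with $m\geq1$, and let $A\in\A$. Choose exact sequences
\[
0\to K\to G^{(I)}\to A\to0\qquad\text{and}\qquad 0\to K\to N\to Y\to0,
\]
with $N\in\T_m$ and $Y\in\Y$. The pushout $P$ of $G^{(I)}\leftarrow K\to N$ fits in exact sequences
\[
0\to G^{(I)}\to P\to Y\to0\qquad\text{and}\qquad 0\to N\to P\to A\to0.
\]
By the first one, $P\in\D_0$, so $P\subseteq T'$ with $T'\in\T$ and $T'/P\in\Y$. By the second one, we get an exact sequence $0\to A\to T'/N\to T'/P\to0$. Here $T'/N\in\T_{m-1}$ by dimension shifting. Therefore $\D_{m-1}=\A$, and finally $\D_0=\A$.

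\smallskip\noindent
(2). Both classes contain $\T$ by Lemma~\ref{lem.hered}. If $B\in(\bigoplus X^i)^{\perp_1}$, then $B\in\Y^{\perp_1}$ by (A1). The preenvelope of $B$ given by (1) then splits, so $B\in\T$. If $B\in(\bigoplus V^i)^{\perp_{>0}}$, then descending induction on $i$ gives $B\in(X^i)^{\perp_{>0}}$ for all $i$, and again $B\in\T$.
\end{proof}

\begin{theorem}\label{thm.finite}
Let $\A$ be an Abelian category with an epi-generator $G$, let $\T$ be a subcategory closed under coproducts, and let $n\geq1$. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\T$ is special preenveloping and coresolving, and each $A\in\A$ fits in an exact sequence $0\to A\to T^0\to\dots\to T^n\to0$ with all $T^i\in\T$;
\item $\T$ is cogenerating and $\T=V^{\perp_{>0}}$, where $V\in\T$, $\pd_\A V\leq n$, and there is an exact sequence \eqref{eq.cores} with $T\in\T$ and $V^i\in\add(V)$.
\end{enumerate}
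In this case, $\T=U^{\perp_1}$ for an object $U$ which is a quotient of an object of $\T$.
\end{theorem}
\begin{proof}
Put $\X:={}^{\perp_1}\T$.

\smallskip\noindent
(1)$\Rightarrow$(2). The special preenvelope of an object of $\X^{\perp_1}$ splits, so $\T=\X^{\perp_{>0}}$ by Lemma~\ref{lem.hered}. That lemma and dimension shifting also give $\pd_\A X\leq n$ for all $X\in\X$. Choose special preenvelopes $0\to G\to T\to X^1\to0$ and $0\to X^i\to V^i\to X^{i+1}\to0$, for $1\leq i<n$. These $V^i$ lie in $\T\cap\X$. So does $V^n:=X^n$, because
\[
\Ext^j_\A(X,X^n)\cong\Ext^{j+n}_\A(X,G)=0\qquad\text{for $X\in\X$ and $j>0$.}
\]
Apply Proposition~\ref{prop.build} and take $V:=\bigoplus V^i$ and $U:=\bigoplus X^i$. This also proves the last assertion.

\smallskip\noindent
(2)$\Rightarrow$(1). The class $\T=V^{\perp_{>0}}$ is coresolving. Since $V\in\X$, Lemma~\ref{lem.hered} gives $\T=\X^{\perp_{>0}}$. Embed any object, and its successive cokernels, in objects of $\T$. The $n$-th cokernel lies in $\T$, because $\pd_\A V\leq n$. This gives the required coresolutions, and hence $\pd_\A X\leq n$ for all $X\in\X$. Now Proposition~\ref{prop.build}(1) applies.
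\end{proof}

\begin{remark}
If $\T$ is special preenveloping and closed under extensions and quotients, then (1) holds with $n=1$. In that case $U=V$ and $\Y$ consists of coproducts of copies of $V$. Proposition~\ref{prop.build}(1) then provides universal extensions, and we recover the converse in \cite[Coro.\,4.16]{PSV}. Note also that the bound in (1) is automatic if $\A$ has global dimension at most $n$.

Without a bound, one cannot ask for $V\in\T$. For example, let $\T$ be the class of injective modules over $k[x]/(x^2)$, with $k$ a field. Each $V\in\T$ is projective, so $V^{\perp_{>0}}\neq\T$. From now on we therefore look only for an equality $\T=V^{\perp_1}$.
\end{remark}

\section{Coproducts versus direct limits in Grothendieck categories}\label{sec.groth}

In this section, except in Corollary~\ref{cor.semi}, $\A$ is a Grothendieck category and $\T$ is a coresolving subcategory closed under coproducts. In particular, $\T$ contains the injective objects.

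\begin{definition}
Let $\kappa$ be an infinite regular cardinal. We call $\A$ {\bf locally $\kappa$-noetherian} if it has a set of generators $\G$ such that $\A(K,-)$ preserves $\kappa$-directed colimits whenever $K\subseteq G\in\G$. We also consider the condition
\begin{itemize}
\item[$(*_\kappa)$] no cardinal $\leq\kappa$ is weakly inaccessible, and $\square_\mu$ holds for each singular cardinal $\mu<\kappa$.
\end{itemize}
\end{definition}

Every Grothendieck category is locally $\kappa$-noetherian for some $\kappa$. Locally noetherian categories are so for $\kappa=\aleph_0$, and $\Mod R$ is so if every right ideal of $R$ has fewer than $\kappa$ generators.

Jensen's principle $\square_\mu$ provides, for each limit ordinal $\beta<\mu^+$, a closed unbounded set $C_\beta\subseteq\beta$ of order type at most $\mu$, such that $C_\gamma=C_\beta\cap\gamma$ for every limit point $\gamma<\beta$ of $C_\beta$. It holds for all $\mu$ in the constructible universe \cite{Jen}. Note that \emph{$(*_\kappa)$ holds trivially when $\kappa<\aleph_\omega$}.

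\subsection{Short direct systems}
Let $\lambda$ be an infinite regular cardinal and $(T_\beta)_{\beta<\lambda}$ a direct system in $\T$. Put $C:=\coprod_{\alpha<\lambda}T_\alpha$, and let $Z_\beta$ be the kernel of the split epimorphism $\coprod_{\alpha\leq\beta}T_\alpha\to T_\beta$. Then $Z_\beta\cong\coprod_{\alpha<\beta}T_\alpha\in\T$. The $Z_\beta$ form a chain of subobjects of $C$, and their union $Z$ fits in an exact sequence
\begin{equation}\label{eq.can}
0\to Z\to C\to\varinjlim T_\beta\to0.
\end{equation}
Compare \cite[\S8]{PScoder}, where direct limits are obtained from transfinite extensions. Here we only have coproducts. To bridge the gap, we exhaust a successor cardinal by trees of smaller height. The next lemma is a form of Todorcevic's subadditive functions $\rho$ \cite{Tod}, and we include a proof.

\begin{lemma}\label{lem.trees}
Let $\mu$ be an infinite cardinal which is regular or satisfies $\square_\mu$. There are partial orders $\leq_\nu$ on $\mu^+$, for $\nu<\mu$, which increase with $\nu$ and whose union is the usual order, such that each set $A_\nu(\beta):=\{\alpha:\alpha<_\nu\beta\}$ is a $\leq_\nu$-chain of cardinality less than $\mu$.
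\end{lemma}
\begin{proof}
We define the sets $A_\nu(\beta)$ by recursion on $\beta$. It is enough to choose $\leq_\nu$-chains $D_\nu\subseteq\beta$, increasing with $\nu$, whose union is cofinal in $\beta$ and which satisfy $|D_\nu|<\mu$ and $|D_\nu|\leq|\nu|+\aleph_0$. We then let $A_\nu(\beta)$ be the downward $\leq_\nu$-closure of $D_\nu$. This is a chain, and $\bigcup_\nu A_\nu(\beta)=\beta$. By induction, its cardinality is less than $\mu$ if $\mu$ is regular, and at most $|\nu|+\aleph_0<\mu$ if $\mu$ is singular.

Take $D_\nu=\emptyset$ for $\beta=0$, and $D_\nu=\{\gamma\}$ for $\beta=\gamma+1$. Let now $\beta$ be a limit ordinal.

If $\mu$ is regular, fix an increasing cofinal sequence $(\beta_l)_{l<\cf\beta}$ in $\beta$. Let $D_\nu$ be its longest initial segment of length at most $\nu$ which is a $\leq_\nu$-chain. By regularity, each $\beta_l$ belongs to $D_\nu$ for large $\nu$.

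If $\mu$ is singular, let $C'_\beta$ be the set of limit points of $C_\beta$ below $\beta$, and put
\[
D'_\nu(\beta):=\{\gamma\in C'_\beta:\otp C_\gamma\leq\nu\}.
\]
These sets have cardinality at most $|\nu|+\aleph_0$ and exhaust $C'_\beta$. We always arrange that $D'_\nu(\beta)\subseteq D_\nu$. If $\gamma<\gamma'$ lie in $D'_\nu(\beta)$, then $\gamma\in D'_\nu(\gamma')\subseteq A_\nu(\gamma')$, so $D'_\nu(\beta)$ is a $\leq_\nu$-chain. When $C'_\beta$ is cofinal in $\beta$, take $D_\nu=D'_\nu(\beta)$. Otherwise $\cf\beta=\omega$, and we fix a cofinal sequence $\beta_0<\beta_1<\cdots$, with $\beta_0=\max C'_\beta$ if $C'_\beta\neq\emptyset$. Take $D_\nu=D'_\nu(\beta)$ as long as this set differs from $C'_\beta$. For the remaining $\nu$, take the union of $C'_\beta$ with the longest initial segment of $(\beta_l)$ which is a $\leq_\nu$-chain.
\end{proof}

\begin{proposition}\label{prop.short}
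If $(*_\kappa)$ holds, then $\T$ is closed under colimits of well-ordered systems of cofinality at most $\kappa$.
\end{proposition}
\begin{proof}
We argue by induction on the length $\lambda\leq\kappa$ of the system, which we may take to be regular. For $\lambda=\omega$, use the telescope sequence $0\to C\to C\to\varinjlim T_\beta\to0$. Otherwise $\lambda=\mu^+$, with $\mu$ as in Lemma~\ref{lem.trees}, and $\T$ is closed under colimits of well-ordered systems of length less than $\lambda$. By \eqref{eq.can}, it suffices to show that the union $M$ of a chain $(M_\alpha)_{\alpha<\lambda}$ of subobjects in $\T$ belongs to $\T$.

Let $N_\nu$ be the colimit of the diagram $(M_\alpha)$ over the poset $(\lambda,\leq_\nu)$. These orders exhaust the usual one, so $M=\varinjlim_{\nu<\mu}N_\nu$. Hence we only have to prove that $N_\nu\in\T$.

Fix $\nu$, and call the order type of $A_\nu(\beta)$ the height of $\beta$. It is less than $\mu$. For $\xi\leq\mu$, let $N^\xi$ be the colimit over the elements of height less than $\xi$. Thus $N^0=0$, $N^\mu=N_\nu$, and $N^\xi=\varinjlim_{\eta<\xi}N^\eta$ at limit ordinals. Put
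\[
M_\beta^-:=\varinjlim_{\alpha<_\nu\beta}M_\alpha=\bigcup_{\alpha<_\nu\beta}M_\alpha\subseteq M_\beta .
\]
Then $M_\beta^-\in\T$ by the inductive hypothesis, and so $M_\beta/M_\beta^-\in\T$. Comparing universal properties, $N^{\xi+1}$ is the pushout of
\[
N^\xi\longleftarrow\coprod M_\beta^-\longrightarrow\coprod M_\beta,
\]
where $\beta$ runs over the elements of height $\xi$. The right-hand arrow is a monomorphism. We get exact sequences
\[
0\to N^\xi\to N^{\xi+1}\to\coprod M_\beta/M_\beta^-\to0,
\]
and induction on $\xi\leq\mu$ shows that $N^\xi\in\T$.
\end{proof}

For $\kappa<\aleph_\omega$, this proposition also follows from Mitchell's computation of the cohomological dimension of directed sets \cite{Mit}.

\subsection{Arbitrary direct systems}
Long systems are handled by a different argument, which uses the injective objects.

\begin{proposition}\label{prop.long}
If $\A$ is locally $\kappa$-noetherian and $(*_\kappa)$ holds, then $\T$ is closed under direct limits.
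\end{proposition}
\begin{proof}
By (G4) and Proposition~\ref{prop.short}, it suffices to treat systems $\mathbf T=(T_\beta)_{\beta<\lambda}$ in $\T$, with $\lambda>\kappa$ regular. Let $M$ be the colimit of such a system. We first claim that \emph{$M$ embeds in an injective object with cokernel in $\T$}.

With the notation of \eqref{eq.can}, embed $C$ in an injective object $E$. The objects $T'_\beta:=E/Z_\beta$ lie in $\T$ and form a direct system $\mathbf T'$. The inclusions
\[
T_\beta\cong\Big(\coprod_{\alpha\leq\beta}T_\alpha\Big)\Big/Z_\beta\subseteq E/Z_\beta
\]
define a morphism $\mathbf T\to\mathbf T'$. On colimits it induces the inclusion $M=C/Z\subseteq E/Z=:M'$, whose cokernel $E/C$ lies in $\T$. Let $K\subseteq G\in\G$. Any morphism $K\to M$ factors through some $T_\beta$, hence through $C$. Its composite with $M\subseteq M'$ therefore factors through $E$, and so it extends to a morphism $G\to M'$.

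Put $\mathbf T^0:=\mathbf T$ and $\mathbf T^{\xi+1}:=(\mathbf T^\xi)'$, and take termwise colimits at limit ordinals $\xi\leq\kappa$. By Proposition~\ref{prop.short}, each $\mathbf T^\xi$ is a system in $\T$. Their colimits form a continuous chain $(M^\xi)_{\xi\leq\kappa}$, with $M^0=M$ and factors in $\T$. Using Proposition~\ref{prop.short} again, we get $M^\kappa/M\in\T$. A morphism $K\to M^\kappa$ factors through some $M^\xi$ with $\xi<\kappa$, so it extends to $G\to M^{\xi+1}$. By (G3), $M^\kappa$ is injective. This proves the claim.

Now apply the claim to the system $(Z_\beta)_{\beta<\lambda}$. We obtain $Z\subseteq E_0$, with $E_0$ injective and $E_0/Z\in\T$. The pushout $P$ of $C\leftarrow Z\to E_0$ fits in exact sequences
\[
0\to C\to P\to E_0/Z\to0\qquad\text{and}\qquad 0\to E_0\to P\to M\to0.
\]
The first gives $P\in\T$, and then the second gives $M\in\T$.
\end{proof}

\begin{theorem}\label{thm.groth}
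Let $\A$ be a locally $\kappa$-noetherian Grothendieck category, where $\kappa<\aleph_\omega$ or, more generally, $(*_\kappa)$ holds. For a coresolving subcategory $\T$ closed under coproducts, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\T$ is special preenveloping;
\item $\T=V^{\perp_1}$ for some object $V$.
\end{enumerate}
One can take $V=\coprod_{K\subseteq G\in\G}X_{G/K}$, where $X_{G/K}$ is the cokernel of any special $\T$-preenvelope of $G/K$.
\end{theorem}
\begin{proof}
(2)$\Rightarrow$(1) is (G2).

\smallskip\noindent
(1)$\Rightarrow$(2). Take $V$ as in the statement, so that $\T\subseteq V^{\perp_1}$ by (A1). Let $B\in V^{\perp_1}$. Since $\G$ generates $\A$, there is a continuous chain $(B_\alpha)_{\alpha\leq\sigma}$ from $0$ to $B$ whose factors have the form $G/K$.

We construct a continuous chain of exact sequences $0\to B_\alpha\to T_\alpha\to X_\alpha\to0$, with $T_0=0$ and $T_\alpha\in\T$, in which each $X_{\alpha+1}/X_\alpha$ is one of the objects $X_{G/K}$. At successor steps we use Lemma~\ref{lem.horse}. At limit steps we take unions, and $T_\alpha\in\T$ by Proposition~\ref{prop.long}. By (G1) we have $\Ext^1_\A(X_\sigma,B)=0$. Hence $B$ is a direct summand of $T_\sigma$, and $B\in\T$.
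\end{proof}

For modules, the existence of preenvelopes need not be assumed.

\begin{corollary}\label{cor.modules}
Let $R$ be a ring whose right ideals have at most $\aleph_n$ generators, for some fixed $n<\omega$. Let $(\X,\T)$ be a hereditary cotorsion pair in $\Mod R$, with $\T$ closed under direct sums. Then $\T$ is definable and special preenveloping, and $\T=V^{\perp_1}$ for a direct sum $V$ of countably presented modules.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop.long}, with $\kappa=\aleph_{n+1}$, the class $\T$ is closed under direct limits. By \cite[Thm.\,6.1]{Sar}, a cotorsion pair of modules with this property is generated by countably presented modules and has a definable right class. Now use (G2).
\end{proof}

We next state our results in the setting of \cite[Thm.\,4.14]{PSV}. There, a $\T$-preenvelope is called {\bf semi-special} if its cokernel lies in ${}^{\perp_1}\T$, whether or not it is a monomorphism, and $\Sub(\T)$ is the class of subobjects of objects of $\T$.

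\begin{corollary}\label{cor.semi}
Let $\A$ be any Abelian category and $\T$ a semi-special preenveloping subcategory closed under extensions, direct summands and cokernels of monomorphisms. Assume that $\B:=\Sub(\T)$ is closed under quotients, that $\T$ is closed under coproducts in $\B$, and that one of the following holds:
\begin{enumerate}[\rm (1)]
\item $\B$ has an epi-generator, and its objects have $\T$-coresolutions of bounded length;
\item $\B$ is a locally $\kappa$-noetherian Grothendieck category and $(*_\kappa)$ holds.
\end{enumerate}
Then $\B$ is reflective in $\A$ and $\T=\B\cap U^{\perp_1}$ for some $U\in\B$.
\end{corollary}
\begin{proof}
By the implication (2)$\Rightarrow$(3) of \cite[Thm.\,4.14]{PSV}, $\B$ is reflective and $\T$ is special preenveloping in the Abelian category $\B$. Theorem~\ref{thm.finite} or \ref{thm.groth} gives $\T=\Ker\Ext^1_\B(U,-)$, where $U$ is a quotient of an object of $\T$. For such an object, $\Ext^1_\B(U,-)$ and $\Ext^1_\A(U,-)$ agree on $\B$ \cite[Lem.\,4.11(1)]{PSV}.
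\end{proof}

\section{Preenveloping classes that are not given by an object}\label{sec.counter}

Both examples violate the following necessary condition.

\begin{lemma}\label{lem.nec}
If $V\in\Mod R$, then $V^{\perp_1}$ is closed under $\lambda$-directed unions for all sufficiently large regular cardinals $\lambda$.
\end{lemma}
\begin{proof}
Write $V=F/K$ with $F$ free, and let $\lambda>|K|$. A homomorphism from $K$ to a $\lambda$-directed union of modules in $V^{\perp_1}$ lands in one of them, so it extends to $F$.
\end{proof}

\subsection{A coresolving example}
Let $\VV_\alpha$ denote the cumulative hierarchy. If $\delta$ is an extendible cardinal, then for every $\theta>\delta$ there is an elementary embedding $j\colon\VV_\theta\to\VV_{\theta'}$ with critical point $\delta$ and $j(\delta)>\theta$. Moreover, $\delta$ is inaccessible and every $\delta$-complete filter extends to a $\delta$-complete ultrafilter \cite[\S\S22--23]{Kan}. \emph{In this subsection we assume that there is a proper class of extendible cardinals}, and we fix one of them, $\kappa$.

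Let $k:=\mathbb F_2$ and $L:=k^{(\kappa)}$. The ring $R:=\End_k(L)$ is von Neumann regular. For a set of ordinals $S$, consider the right $R$-module $X_S:=\Hom_k(L,k^{(S)})$. It is injective, because $L$ is a projective left $R$-module, and $X_S\cong R$ when $|S|=\kappa$. Define
\[
\T:=\{X_\gamma:\gamma\geq\kappa\text{ an ordinal}\}^{\perp_{>0}}.
\]
This class is coresolving, is closed under products, and contains all the $X_\gamma$. The case $n=0$ of the next lemma says that $X_\gamma$ is dually slender, a phenomenon known for such rings from \cite{EGT}. For a different homological counterexample based on a strongly compact cardinal, see \cite{Zha}.

\begin{lemma}\label{lem.sums}
Let $\gamma\geq\kappa$ and $n\geq0$. For every family of modules $(M_s)$, the canonical map $\bigoplus_s\Ext^n_R(X_\gamma,M_s)\to\Ext^n_R(X_\gamma,\bigoplus_sM_s)$ is surjective. In particular, $\T$ is closed under direct sums.
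\end{lemma}
\begin{proof}
Put $X:=X_\gamma$, and let $I$ be the set of subsets of $\gamma$ of cardinality $\kappa$. Then $I$ is $\kappa^+$-directed and $X=\bigcup_{S\in I}X_S$. So every countable subset of $X$ lies in a cyclic submodule. Hence a homomorphism $X\to\bigoplus M_s$ has only finitely many non-zero components, which is the case $n=0$.

The sets $\{S\in I:S\supseteq S_0\}$, for $S_0\in I$, generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\U$, and let $\Delta_M\colon M\to M^\U$ be the diagonal embedding of a module in its ultrapower. We claim that $\Ext^n_R(X,\Delta_M)=0$ for $n>0$.

The bar resolution of the direct limit $X$ has terms $\bigoplus_{S_0\subseteq\dots\subseteq S_n}X_{S_0}$, so it is a free resolution. An $n$-cocycle with values in $M$ is thus a family of maps $c(S_0,\dots,S_n)\colon X_{S_0}\to M$ such that
\[
\sum_{l=0}^{n+1}(-1)^l\,c(S_0,\dots,\widehat{S_l},\dots,S_{n+1})=0\qquad\text{on $X_{S_0}$.}
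\]
Define $b(S_0,\dots,S_{n-1})\colon X_{S_0}\to M^\U$ by sending $x$ to the class of the function
\[
S\mapsto(-1)^nc(S_0,\dots,S_{n-1},S)(x)\qquad(S\supseteq S_{n-1}).
\]
The cocycle identity, with $S_{n+1}=S$ as the variable, says that the coboundary of $b$ is $\Delta_M\circ c$. This proves the claim.

Now let $M=\bigoplus M_s$. The natural map $M^\U\to\prod M_s^\U$ takes values in $\bigoplus M_s^\U$. Indeed, given $(m_S)_{S\in I}\in M^I$, countable completeness yields $d<\omega$ such that $m_S$ has exactly $d$ non-zero components for $\U$-almost all $S$. Its image then has at most $d$ non-zero components.

Hence $\bigoplus\Delta_{M_s}$ factors through $\Delta_M$, and it is killed by $\Ext^n_R(X,-)$ for $n>0$. With $N_s:=\Coker\Delta_{M_s}$, the connecting map
\[
\Ext^{n-1}_R\Big(X,\bigoplus N_s\Big)\to\Ext^n_R\Big(X,\bigoplus M_s\Big)
\]
is therefore surjective. The lemma follows by induction on $n$ and naturality.
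\end{proof}

\begin{lemma}\label{lem.notV}
The class $\T$ is not of the form $V^{\perp_1}$.
\end{lemma}
\begin{proof}
Let $\lambda>\kappa$ be regular. Then $X_\lambda$ is the union of the chain $(X_\gamma)_{\kappa\leq\gamma<\lambda}$, which lies in $\T$. Form the sequence $0\to Z\to\bigoplus X_\gamma\to X_\lambda\to0$ as in \eqref{eq.can}. By Lemma~\ref{lem.sums}, $Z$ is a $\lambda$-directed union of modules in $\T$. If $Z\in\T$, the sequence splits. A section has only finitely many non-zero components, so $X_\lambda=X_\gamma$ for some $\gamma<\lambda$, which is false. Thus $Z\notin\T$, and Lemma~\ref{lem.nec} applies.
\end{proof}

The next proof combines an inverse tower, dual to the construction of \cite{ET} (see \cite{Trl}), with the use of elementary embeddings to split projections of products, as in Wilson's work \cite{Wil}.

\begin{lemma}\label{lem.complete}
The class $\T$ is special preenveloping.
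\end{lemma}
\begin{proof}
Let $M$ be a module and $\delta>\kappa$ an extendible cardinal with $L,R,M\in\VV_\delta$. We construct an inverse system $(E_\alpha)_{\alpha\leq\delta}$ with $E_0=M$. At a limit ordinal $\alpha$, let $E_\alpha$ be the module of compatible sequences $(x_\beta)_{\beta<\alpha}$, with the coordinate projections. Given $E_\alpha$, choose extensions $0\to T_i\to Q_i\to E_\alpha\to0$ representing all elements of $\Ext^1_R(E_\alpha,T)$, for all $T\in\T\cap\VV_\alpha$. Let $E_{\alpha+1}$ be the fibre product of the $Q_i$ over $E_\alpha$. Then $E_{\alpha+1}\to E_\alpha$ is onto, its kernel is $\prod T_i\in\T$, and
\begin{equation}\label{eq.kill}
\Ext^1_R(E_\alpha,T)\to\Ext^1_R(E_{\alpha+1},T)\quad\text{is zero for all $\alpha<\delta$ and $T\in\T\cap\VV_\alpha$.}
\end{equation}
As $\delta$ is inaccessible, we can keep $E_\alpha\in\VV_\delta$ for all $\alpha<\delta$.

The map $E_\delta\to M$ is onto. Its kernel is the limit of a continuous well-ordered tower of epimorphisms, starting at $0$, with kernels in $\T$. By the dual of Eklof's lemma \cite[Lem.\,6.37]{GT}, every class $\mathcal S^{\perp_1}$ is closed under such limits. Taking for $\mathcal S$ the $X_\gamma$ and all their syzygies, we get $\Ker(E_\delta\to M)\in\T$.

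We show that $\Ext^1_R(E_\delta,T)=0$ for each $T\in\T$. Choose an inaccessible $\theta>\delta$ such that $T\in\VV_\theta$ and such that each module $N\in\VV_\delta\setminus\T$ satisfies $\Ext^n_R(X_\gamma,N)\neq0$ for some $n>0$ and $\kappa\leq\gamma<\theta$. Take $j\colon\VV_\theta\to\VV_{\theta'}$ with critical point $\delta$ and $j(\delta)>\theta$. Both $\VV_\theta$ and $\VV_{\theta'}$ are models of ZFC which compute $\Hom$ and $\Ext$ correctly. Moreover, $j$ is the identity on $\VV_\delta$, which contains the parameters in the definition of $\T$.

By the choice of $\theta$, statement \eqref{eq.kill} holds in $\VV_\theta$ when $\T$ is read there through its definition. Hence the image $(E'_\alpha)_{\alpha\leq j(\delta)}$ of our system under $j$ satisfies the corresponding statement in $\VV_{\theta'}$. The module $T$ satisfies the definition of $\T$ in $\VV_{\theta'}$, since fewer ordinals $\gamma$ are involved there. Taking $\alpha=\theta$, we see that $\Ext^1_R(E'_\theta,T)\to\Ext^1_R(E'_{\theta+1},T)$ is zero. Consequently, the projection $p\colon E'_{j(\delta)}\to E'_\delta$ satisfies $\Ext^1_R(p,T)=0$.

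On the other hand, the two systems agree below $\delta$, so $E'_\delta=E_\delta$. The map $x\mapsto j(x)$ from $E_\delta$ to $E'_{j(\delta)}$ is $R$-linear, and $j(x)_\alpha=j(x_\alpha)=x_\alpha$ for all $\alpha<\delta$. It is thus a section of $p$. Hence $\Ext^1_R(p,T)$ is also injective, and $\Ext^1_R(E_\delta,T)=0$.

We finish with Salce's argument \cite{Sal}. Embed a module $A$ in an injective module $J$, and apply the above to $M=J/A$. The pullback $P$ of $J\to M\leftarrow E_\delta$ is an extension of $J$ by a module in $\T$. So $0\to A\to P\to E_\delta\to0$ is a special $\T$-preenvelope.
\end{proof}

\subsection{A noetherian example}
Vop\v{e}nka's principle says that there is no proper class of graphs whose only morphisms are identities \cite[Ch.\,6]{AdR}. It implies that there is a proper class of extendible cardinals (see \cite{Bag}). The next example turns a torsion pair that is not generated by a set, as studied in \cite{CPT}, into a cotorsion pair.

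\begin{lemma}\label{lem.T2}
Suppose that Vop\v{e}nka's principle fails, and let $R$ be the ring of $2\times2$ upper triangular integer matrices. Then $\Mod R$ has a special preenveloping subcategory, closed under extensions, direct summands and coproducts, which is not of the form $V^{\perp_1}$.
\end{lemma}
\begin{proof}
Prze\'zdziecki \cite{Prz} constructs a functor $\Phi$ from graphs to torsion-free Abelian groups with natural isomorphisms $\Hom(\Phi X,\Phi Y)\cong\Z[\Hom(X,Y)]$. We thus have a proper class $\mathcal R$ of torsion-free groups with endomorphism ring $\Z$ and no non-zero maps between distinct members.

Let $\F$ be the class of torsion-free groups in which no member of $\mathcal R$ has a non-zero image. It is closed under subgroups, products and extensions, so it is part of a torsion pair $(\U,\F)$. The class $\U$ contains all torsion groups. It also contains all divisible groups, because $\mathbb Q\notin\F$. Identify $\Mod R$ with the category of homomorphisms $f\colon A\to B$ of Abelian groups, and put
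\[
\T:=\{f:\Ker f\text{ is divisible and }\Coker f\in\F\}.
\]
This class is closed under coproducts and direct summands. It is closed under extensions by the Snake Lemma, since the connecting map goes from a divisible group to a group in $\F$ and is therefore zero.

Next, $(U\to0)\in{}^{\perp_1}\T$ for all $U\in\U$. Indeed, let $f'$ be an extension of $(U\to0)$ by $f\in\T$. The connecting map $U\to\Coker f$ vanishes, so $0\to\Ker f\to\Ker f'\to U\to0$ is exact. It splits because $\Ker f$ is divisible, and a section splits the given extension.

Given any $f\colon A\to B$, let $B'/f(A)$ be the $\U$-torsion part of $\Coker f$. Let $D$ be the divisible hull of $\Ker f$, and extend $\Ker f\subseteq D$ to a map $g\colon A\to D$. Then $(g,f)\colon A\to D\oplus B'$ is injective. Its cokernel $U$ is an extension of $B'/f(A)$ by the torsion group $D/\Ker f$, so $U\in\U$. The map $D\oplus B'\to B$, $(d,b)\mapsto b$, belongs to $\T$. Hence
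\[
0\to(A\to B)\to(D\oplus B'\to B)\to(U\to0)\to0
\]
is a special $\T$-preenvelope.

Finally, let $\lambda$ be regular and uncountable, and choose $H\in\mathcal R$ with $|H|\geq\lambda$. Every non-zero map from a member of $\mathcal R$ to $H$ is an injective endomorphism of $H$. So all subgroups $H'\subseteq H$ with $|H'|<\lambda$ lie in $\F$. The object $(0\to H)\notin\T$ is then the $\lambda$-directed union of the objects $(0\to H')\in\T$, and Lemma~\ref{lem.nec} applies.
\end{proof}

The ring in this lemma is noetherian of global dimension two. So, if Vop\v{e}nka's principle fails, closure under cokernels of monomorphisms cannot be omitted from the conclusion $\T=U^{\perp_1}$ of Theorem~\ref{thm.finite}, nor from Theorem~\ref{thm.groth}.

\subsection{The general statement}
We can now decide the version of the converse in \cite[Thm.\,4.14]{PSV} that has no hypothesis on quotients.

\begin{theorem}\label{thm.limits}
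Consider the following assertions, for all Grothendieck categories $\A$ and all special preenveloping subcategories $\T\subseteq\A$ closed under extensions, direct summands and coproducts:
\begin{enumerate}[\rm (1)]
\item $\T=V^{\perp_1}$ for some object $V$;
\item if $\T$ is closed under cokernels of monomorphisms, then $\T=V^{\perp_1}$ for some object $V$.
\end{enumerate}
Assertion {\rm(1)} is false, even for module categories. Assertion {\rm(2)} is true if all sets are constructible and there are no inaccessible cardinals. It is false, even for modules over a von Neumann regular ring, if there is a proper class of extendible cardinals. In particular, {\rm(2)} is independent of ZFC, provided that such a class is consistent.
\end{theorem}
\begin{proof}
If all sets are constructible, then $\square_\mu$ holds for all $\mu$, and weakly inaccessible cardinals are inaccessible. If there are none of these, then $(*_\kappa)$ holds for every $\kappa$, and (2) follows from Theorem~\ref{thm.groth}. These hypotheses hold in the constructible universe, cut at its first inaccessible cardinal if it has one.

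If there is a proper class of extendible cardinals, Lemmas~\ref{lem.sums}, \ref{lem.notV} and \ref{lem.complete} refute (2), and hence (1). If there is no such class, then Vop\v{e}nka's principle fails, and Lemma~\ref{lem.T2} refutes (1).
\end{proof}

The ring that refutes (2) is very large, which leaves the following problem.

\begin{question}
Is it consistent that assertion {\rm(2)} of Theorem~\ref{thm.limits} fails for modules over a ring of cardinality $\aleph_\omega$? By Theorem~\ref{thm.groth}, $\square_{\aleph_\omega}$ would have to fail.
\end{question}

\end{document}
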